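# The Exact Price of Droop Control in Lossy Meshed Microgrids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dörfler, Simpson-Porco, and Bullo proved that droop control solves the AC economic dispatch in an acyclic microgrid that is lossless, or has been made so by rotating the power variables. We determine what becomes of this theorem when the topology and the resistance-to-reactance ratios are arbitrary and generation limits may bind. The answer depends on one number $\Lambda$, which measures the largest marginal loss along a path between two inverters. The cost of a droop steady state is at most $\cosh^2\Lambda$ times the global optimum for quadratic costs, and at most $e^{2\Lambda}$ times the optimum for general costs. Both factors are the exact worst case for every graph and operating point, and both equal one without losses. Moreover, no controller that reads only inverter powers and frequency has a better worst-case guarantee, even if it is centralized and knows the network. A common phase reference does help. For a uniform ratio, a decentralized integral controller lowers the relative excess of a quadratic cost from second to sixth order in the line angles, and this order is optimal.

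## I. Introduction

The inverters of an islanded microgrid must share an unknown load, preferably at least cost and without a central operator. Droop control lets them use the common frequency as a common price. In a lossless network a common price is all that economic optimality requires. Low-voltage lines, however, have substantial and unequal resistances, and the value of a unit of power then depends on where it is injected. This article determines how much the common price costs, and whether another controller could do better.

*Optimality of Droop Control without Losses:* Dörfler, Simpson-Porco, and Bullo [1, Section V] showed that the strictly feasible minimizers of a quadratic AC economic dispatch correspond to stable droop steady states. The optimal gains are inversely proportional to the cost coefficients. Their network is acyclic, and a uniform resistance-to-reactance ratio is admitted by rotating the complex power, so that the theorem then concerns rotated injections. Later work covers meshed lossless networks [2] and convex costs with generation limits [3]. Zhang and Modiano [4] bound the additive suboptimality of decentralized integral control in the lossless linearized model.

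*Dispatch in Lossy Networks:* It is classical that optimal marginal costs must be weighted by penalty factors [5]. The distributed controllers for lossy AC and DC networks in [6], [7] nevertheless equalize marginal costs. They are optimal for a problem in which the realized losses are held fixed. For the actual problem on trees, Lavaei, Tse, and Zhang [8] proved that the Pareto front of the injections is unchanged by convexification under an angle condition, and they constructed its supporting prices. Uniqueness and stability of synchronous states in lossy networks are studied in [9], [10]. We are not aware of a sharp comparison between droop control and the true optimum of a lossy meshed network.

*Contributions and Contents:* Section II introduces the model. Section III bounds a finite change of the nonlinear power flow from below by a Laplacian whose asymmetry depends only on the initial state. This bound substitutes for convexity on meshed networks.

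Section IV contains the main result, the exact worst-case ratio between the cost of a price-supported steady state and the global optimum. It recovers the correspondence of [1] and shows how far that correspondence extends. The per-line inequality that we use is the supporting-line property of the flow ellipse in [8]. The constant $\cosh^2\Lambda$ is that of Kantorovich's inequality [11], and the passage from prices to a cost ratio follows the price-of-anarchy literature [12].

Section V shows that droop control is minimax optimal among all controllers that read inverter powers and frequency. It also gives a form of angle droop [13] that is nearly minimax optimal when inverter phases are available. Section VI evaluates the bounds, and Section VII lists what remains open.

### Preliminaries and Notation

*Graphs:* Throughout, $G=(\mathcal V,\mathcal E)$ is a connected undirected graph on $n$ nodes, and all paths are simple. Vector inequalities are componentwise.

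*Asymmetric Laplacians:* Given weights $K_{ij}>0$ for both orientations of every edge, let $(L_K\delta)_i=\sum_jK_{ij}(\delta_i-\delta_j)$. The kernel of $L_K$ is spanned by $\mathbf 1$, and its left kernel by a vector $w>0$. Every proper principal submatrix has a nonnegative inverse [14, Ch. 6]. The Markov chain tree theorem [15] states that
$$
w_i\ \propto\ \sum_{T}\ \prod_{k\ne i}K_{k,T_i(k)}, \tag{1}
$$
where $T$ runs over the spanning trees and $T_i(k)$ is the successor of $k$ on the path in $T$ from $k$ to $i$. Moving the root of $T$ from $i$ to $j$ reverses only the edges between $i$ and $j$. A termwise comparison therefore gives
$$
\frac{w_j}{w_i}\le\max_{\pi:\,i\to j}\ \prod_{(k,l)\in\pi}\frac{K_{kl}}{K_{lk}}, \tag{2}
$$
where the maximum is over paths from $i$ to $j$. Equality holds if $G$ is a tree.

## II. Lossy Microgrids and their Economic Dispatch

### A. Network Model

Line $\{i,j\}$ has impedance angle $\chi_{ij}\in(0,\pi/2]$ and resistance-to-reactance ratio $\rho_{ij}=\cot\chi_{ij}\ge0$. As in [1], voltage magnitudes $E_i$ are constant. With $a_{ij}=E_iE_j/|z_{ij}|>0$, where $z_{ij}$ is the line impedance, the active injections are, up to constants,
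$$
P_i(\theta)=\sum_j a_{ij}\big[\cos\chi_{ij}-\cos(\chi_{ij}+\theta_i-\theta_j)\big],\qquad\theta\in\mathbb R^n. \tag{3}
$$
The buses are divided into loads $\mathcal V_L$ and a nonempty set of inverters $\mathcal V_I$. The power balance is
$$
P_i(\theta)=P_i^*\quad(i\in\mathcal V_L),\qquad P_i(\theta)=P_i^*+u_i\quad(i\in\mathcal V_I). \tag{4}
$$
The *load profile* $P^*\in\mathbb R^n$ collects setpoints, local demands, constant-power sources, and the constants omitted from (3).

We study operating points in the convex set
$$
\Omega=\{\theta:\ |\theta_i-\theta_j|<\chi_{ij}\ \text{ for all }\{i,j\}\in\mathcal E\}.
$$
This is the angle condition of [8]. For lossless lines it is the condition $|\theta_i-\theta_j|<\pi/2$ of [1].

### B. Economic Dispatch

Inverter $i$ has a closed interval $U_i$ of admissible outputs and a cost $C_i:U_i\to[0,\infty)$. Costs are *quadratic* if $C_i(v)=\frac12\alpha_iv^2$ with $\alpha_i>0$, and *general* if nothing further is assumed.

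A *dispatch* is a pair $(\theta,u)$ that satisfies (4), has $u_i\in U_i$, and has $|\theta_i-\theta_j|\le\pi/2$ on every line. Given line limits $\gamma_{ij}\le\pi/2$, the economic dispatch problem is
$$
f^*=\inf\Big\{f(u)=\sum_{i\in\mathcal V_I}C_i(u_i)\ :\ (\theta,u)\text{ is a dispatch},\ |\theta_i-\theta_j|\le\gamma_{ij}\Big\}. \tag{5}
$$
A dispatch is *feasible* if it obeys the line limits, and *strictly feasible* if all line and generation limits are slack.

### C. Droop Control and Prices

Under droop control the load equations in (4) hold, and
$$
D_i\dot\theta_i=P_i^*-P_i(\theta),\qquad D_i>0,\quad i\in\mathcal V_I. \tag{6}
$$
A steady state $\theta+\omega t\mathbf 1$ satisfies (4) with $u_i=-D_i\omega$.

**Definition 1 (Supporting Prices).** A vector $\lambda\in\mathbb R^{\mathcal V_I}$ *supports* $u$ if each $u_i$ minimizes $C_i(v)-\lambda_iv$ over $v\in U_i$.

For quadratic costs, a droop steady state with $u_i\in U_i$ is supported by $\lambda_i=-\alpha_iD_i\omega$. This remains true if the droop curves are clipped to $U_i$. The design $D_i=\beta/\alpha_i$ of [1], with $\beta>0$, yields the common price $-\beta\omega$.

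For any costs, we use the term *cost-based droop* for the rule that $u$ is supported by the common price $-\beta\omega$. With these gains, the averaging-based secondary controllers of [1] also produce a common price, so our cost bounds apply to their steady states.

## III. Power Flow Increments and Synchronization

### A. Marginal Losses along Paths

For $\theta\in\Omega$, the Jacobian $J(\theta)$ of (3) is the Laplacian with the positive weights $k_{ij}(\theta)=a_{ij}\sin(\chi_{ij}+\theta_i-\theta_j)$. Let $w(\theta)>0$ be its left null vector. The entries of $w(\theta)$ are proportional to the reciprocals of the classical penalty factors.

The asymmetry of a line does not involve $a_{ij}$:
$$
\frac{k_{ij}(\theta)}{k_{ji}(\theta)}=e^{2m_{ij}(\theta)},\qquad m_{ij}(\theta)=\operatorname{artanh}\big(\rho_{ij}\tan(\theta_i-\theta_j)\big). \tag{7}
$$
This is the ratio of the marginal power sent at $i$ to the marginal power received at $j$.

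**Definition 2 (Loss Mismatch).** For $\theta\in\Omega$ and prices $\lambda$ that are all positive or all negative,
$$
\Lambda(\theta,\lambda)=\max_{i,j\in\mathcal V_I}\ \max_{\pi:\,i\to j}\Big[\sum_{(k,l)\in\pi}m_{kl}(\theta)-\frac12\log\frac{\lambda_j}{\lambda_i}\Big]. \tag{8}
$$

The trivial path is allowed, so $\Lambda\ge0$. For a common price the logarithm vanishes.

### B. Comparison with a Laplacian

**Lemma 3.1 (Power Flow Increments).** Let $\theta$ and $\theta'$ have angle differences at most $\pi/2$ in magnitude on every line. Put $\delta=\theta'-\theta$ and $\bar\theta=(\theta+\theta')/2$.

(i) ***Tangent form:*** If $\theta\in\Omega$, there are $t_{ij}=t_{ji}>0$ such that $P(\theta')-P(\theta)\ge L_K\delta$ with $K_{ij}=t_{ij}k_{ij}(\theta)$.

(ii) ***Secant form:*** If $\bar\theta\in\Omega$, there are $t_{ij}=t_{ji}\in[2/\pi,1]$ such that $P(\theta')-P(\theta)=L_K\delta$ with $K_{ij}=t_{ij}k_{ij}(\bar\theta)$.

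*Proof.* Fix a line and label its ends so that $y=\delta_i-\delta_j\ge0$. Write $x=\theta_i-\theta_j$, $\chi=\chi_{ij}$, and $a=a_{ij}$. The line contributes to the increments of $P_i$ and $P_j$ the amounts
$$
\Delta_i=2a\sin(\chi+x+y/2)\sin(y/2),\qquad \Delta_j=-2a\sin(\chi-x-y/2)\sin(y/2).
$$
If $y=0$, take $t_{ij}=1$. Otherwise $0<y\le\pi$, and (ii) follows with $t_{ij}=\sin(y/2)/(y/2)$.

For (i), we have $\chi+x>0$ and $x+y/2<\pi/2$. Hence $\chi+x+y/2\in(0,\pi)$ and $\Delta_i>0$. The addition formulas give
$$
\frac{\Delta_i}{k_{ij}(\theta)}=(1-\cos y)\cot(\chi+x)+\sin y,\qquad
\frac{\Delta_j}{k_{ji}(\theta)}=(1-\cos y)\cot(\chi-x)-\sin y .
$$
Their sum is
$$
\frac{(1-\cos y)\sin2\chi}{\sin(\chi+x)\sin(\chi-x)}\ge0 .
$$
Choose $t_{ij}=\Delta_i/(k_{ij}(\theta)y)>0$. Then $\Delta_i=K_{ij}(\delta_i-\delta_j)$ and $\Delta_j\ge K_{ji}(\delta_j-\delta_i)$. Summing over the lines proves (i). ∎

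The factors $t_{ij}$ depend on $\theta'$, but they are symmetric and therefore cancel in (2).

### C. Uniqueness and Stability

The next lemma is of a known type [9], [10]. We prove the version with algebraic load equations that we need.

**Lemma 3.2 (Synchronization).** The system (6) has at most one steady state in $\Omega$ up to a common rotation. Such a steady state is locally exponentially stable modulo rotations.

*Proof.* Let $\theta,\theta'\in\Omega$ be steady states with frequencies $\omega,\omega'$. Multiplying the identity of Lemma 3.1(ii) by the left null vector $\bar w>0$ of $L_K$ gives $(\omega-\omega')\sum_{\mathcal V_I}\bar w_iD_i=0$. Thus $\omega=\omega'$, so $L_K\delta=0$ and $\delta$ is a multiple of $\mathbf 1$.

The block $J_{LL}$ is invertible, so the load angles can be eliminated near $\theta$. The linearization is $-D^{-1}J_{\rm red}$, where $D=\operatorname{diag}(D_i)$ and $J_{\rm red}=J_{II}-J_{IL}J_{LL}^{-1}J_{LI}$. Since $J_{LL}^{-1}\ge0$, the off-diagonal entries of $J_{\rm red}$ are nonpositive. Its kernel is spanned by $\mathbf 1$, and $w_I$ is a left null vector. By Gershgorin's theorem, every nonzero eigenvalue of $D^{-1}J_{\rm red}$ has positive real part. The zero eigenvalue is simple because its left eigenvector $Dw_I$ is not orthogonal to $\mathbf 1$. ∎

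## IV. Economic Efficiency of Droop Control

### A. The Exact Worst-Case Ratio

We now compare a price-supported state with every other dispatch. The competitor need not be close to that state, need not lie in $\Omega$ when prices are positive, and may have binding constraints.

**Theorem 4.1 (Exact Price of Droop Control).** Let the graph and the ratios $\rho_{ij}\ge0$ be arbitrary. Let $(\theta,u)$ be a dispatch with $\theta\in\Omega$ that is supported by $\lambda$, and let $(\theta',u')$ be any dispatch.

(i) ***Positive prices:*** If $\lambda>0$, then with $\Lambda=\Lambda(\theta,\lambda)$,
$$
f(u)\le\cosh^2(\Lambda)\,f(u')\ \ \text{for quadratic costs},\qquad f(u)\le e^{2\Lambda}f(u')\ \ \text{for general costs}. \tag{9}
$$

(ii) ***Negative prices:*** If $\lambda<0$ and $\bar\theta=(\theta+\theta')/2\in\Omega$, then (9) holds with $\Lambda=\Lambda(\bar\theta,\lambda)$.

(iii) ***Sharpness:*** Fix $G$, $\mathcal V_I$, the ratios $\rho_{ij}$, a state $\theta\in\Omega$, limits $\gamma_{ij}>|\theta_i-\theta_j|$, and prices $\lambda>0$ up to a common factor. In each cost class, the supremum of $f(u)/f^*$ over the magnitudes $a_{ij}$, costs, generation limits, and load profiles equals the factor in (i). If $G$ is a tree, the magnitudes may be fixed as well.

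If $\lambda=0$, each $u_i$ minimizes $C_i$ and there is nothing to prove. The proof of (iii) needs an estimate of $f^*$ for small outputs, which we state first. From now on, sums without a range run over $\mathcal V_I$.

**Lemma 4.2 (Redispatch of Small Outputs).** Fix a network and let $U_i=[0,1]$. Let $\theta$ range over a compact subset of $\Omega$ on which the line limits are slack. If $(\theta,u)$ is a dispatch with $u\neq0$ small, then, with $w=w(\theta)$ and uniformly in $\theta$,
$$
f^*\le\big(1+O(\|u\|)\big)\frac{(\sum w_iu_i)^2}{2\sum w_i^2/\alpha_i}\qquad\text{if }C_i(v)=\tfrac12\alpha_iv^2, \tag{10}
$$
$$
f^*\le\big(1+O(\|u\|)\big)\frac{\lambda_k}{w_k}\sum w_iu_i\qquad\text{if }C_i(v)=\lambda_iv,\ \lambda>0,\ k\in\mathcal V_I. \tag{11}
$$

*Proof.* Fix an inverter $k$. For (10), let $v_i=c\,w_i/\alpha_i$. For (11), let $v=c\,e_k$, where $e_k$ is the $k$th unit vector. In both cases choose $c$ so that $\sum w_iv_i=\sum w_iu_i$. Since $u\ge0$, the constant $c$ is positive and of exact order $\|u\|$.

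Deleting row and column $k$ of $J(\theta)$ leaves an invertible matrix. The inverse function theorem therefore gives $\theta'=\theta+O(\|u\|)$ that satisfies the load equations and has $u_i'=v_i$ for all inverters $i\ne k$. Since $w^TJ(\theta)=0$, we have $w^T(P(\theta')-P(\theta))=O(\|u\|^2)$. Hence $u_k'=v_k+O(\|u\|^2)$.

For small $u$ the pair $(\theta',u')$ is thus feasible, and $f(u')=(1+O(\|u\|))f(v)$. Evaluating $f(v)$ gives both bounds. ∎

*Proof of Theorem 4.1.* **(i) and (ii):** Use Lemma 3.1(i) for positive prices and Lemma 3.1(ii) for negative prices. Let $\tilde w>0$ be the left null vector of the resulting $L_K$. Put $r_i=\tilde w_i/|\lambda_i|$ and $\Delta u_i=u_i'-u_i$. The load injections of the two dispatches agree. Thus $\sum\tilde w_i\Delta u_i$ is nonnegative in the first case and zero in the second. In both cases,
$$
\sum r_i\lambda_i\Delta u_i\ge0. \tag{12}
$$
By (2), (7), and (8), $r_j/r_i\le e^{2\Lambda}$ for all inverters $i,j$. We remain free to scale $\tilde w$.

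For general costs, scale so that $r_i\in[e^{-2\Lambda},1]$. The support property gives $\lambda_i\Delta u_i\le C_i(u_i')-C_i(u_i)$. By (12) and nonnegativity of the costs,
$$
e^{-2\Lambda}f(u)\le\sum r_iC_i(u_i)\le\sum r_iC_i(u_i')\le f(u').
$$

For quadratic costs, let $\tau=\tanh\Lambda$. Since $(1+\tau)/(1-\tau)=e^{2\Lambda}$, we can scale so that $|r_i-1|\le\tau$. Optimality of $u_i$ on the interval $U_i$ gives $\lambda_i\Delta u_i\le\alpha_iu_i\Delta u_i$, whether or not a limit binds. Completing the square,
$$
C_i(u_i')-C_i(u_i)-r_i\lambda_i\Delta u_i\ \ge\ (1-r_i)\alpha_iu_i\Delta u_i+\tfrac12\alpha_i(\Delta u_i)^2\ \ge\ -(1-r_i)^2C_i(u_i).
$$
Summing and using (12) gives $f(u')\ge(1-\tau^2)f(u)=f(u)/\cosh^2\Lambda$.

**(iii):** We may assume $\Lambda>0$. Let a path from $i$ to $j$ attain the maximum in (8), and extend it to a spanning tree. Let the magnitudes of all lines outside this tree tend to zero. By (1), the normalized vector $w(\theta)$ converges to that of the tree, for which (2) is an equality. With $r_k=w_k(\theta)/\lambda_k$, the ratio $r_j/r_i$ therefore tends to $e^{2\Lambda}$. If $G$ is a tree, no limit is needed.

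Fix such magnitudes and take $U_k=[0,1]$. For each $u$ below, define $P^*$ by (4).

For quadratic costs, choose $q_k>0$ and set $\alpha_k=\lambda_k^2/q_k$ and $u_k=\varepsilon\lambda_k/\alpha_k$. The prices $\varepsilon\lambda$ support $u$, and (10) yields
$$
\liminf_{\varepsilon\to0}\frac{f(u)}{f^*}\ge\frac{(\sum q_k)(\sum q_kr_k^2)}{(\sum q_kr_k)^2}.
$$
Take $q_i=r_j$ and $q_j=r_i$, and let all other $q_k$ tend to zero. The right side tends to $(r_i+r_j)^2/(4r_ir_j)$, which is arbitrarily close to $\cosh^2\Lambda$.

For general costs, take $C_k(v)=\lambda_kv$ and $u=\varepsilon e_i$. Then $\lambda$ supports $u$, and (11) with $k=j$ gives $\liminf_{\varepsilon\to0} f(u)/f^*\ge r_j/r_i$. ∎

### B. The Correspondence between Droop Control and Dispatch

The theorem of [1] is contained in the case $\Lambda=0$. The following corollary gives its form for arbitrary networks.

**Corollary 4.3 (Droop Control and Dispatch with Losses).** Let the costs be quadratic.

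(i) ***From optimality to droop:*** Let $(\theta,u)$ be a strictly feasible local minimizer of (5) with $\theta\in\Omega$. Then $\theta$ is a steady state of (6) for $D_i=\beta w_i(\theta)/\alpha_i$ and any $\beta>0$. It is unique in $\Omega$ and locally exponentially stable, modulo rotations.

(ii) ***From droop to optimality:*** Let $\theta\in\Omega$ be a steady state of (6) with $\omega<0$ whose dispatch is feasible. For any $\lambda>0$ and the coefficients $\alpha_i=\lambda_i/D_i$,
$$
f(u)\le\cosh^2\big(\Lambda(\theta,\lambda)\big)f^*.
$$

(iii) ***Exact cases:*** The state in (ii) is a global minimizer if $G$ is a tree with arbitrary ratios and $\lambda=w_I(\theta)$. It is also a global minimizer if the lines are lossless, $G$ is arbitrary, and $\lambda=\mathbf 1$. In the lossless case $\omega$ may have any sign.

*Proof.* The load rows of $J(\theta)$ are linearly independent. By the Lagrange multiplier rule, $J(\theta)$ has a left null vector with inverter entries $\alpha_iu_i$. Hence $\alpha_iu_i=\mu w_i(\theta)$ for some $\mu\in\mathbb R$, that is, $u_i=-D_i\omega$ with $\omega=-\mu/\beta$. Lemma 3.2 completes (i).

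In (ii) the supporting prices are $-\omega\lambda$, so Theorem 4.1(i) applies.

On a tree, equality in (2) gives $\Lambda(\theta,w_I(\theta))=0$. Without losses, all $m_{ij}$ vanish and $\bar\theta\in\Omega$, so Theorem 4.1 applies with $\Lambda=0$ for prices of either sign. ∎

The exact statement for trees can also be deduced from [8]. One would like the exact converse to hold on all networks, but it is false.

**Remark 1 (Failure of the exact converse).** Take a cycle of four inverters in which only line $\{4,1\}$ is lossy, with impedance angle $\chi<\pi/2$. Let $\theta=(0,-t,-2t,t)$ with $t>0$ small, and let $w=(1+3\varepsilon,\,1+2\varepsilon,\,1+\varepsilon,\,1)$.

For small $\varepsilon>0$, the quantity $w_ik_{ij}-w_jk_{ji}$ is positive on each of $(1,2)$, $(2,3)$, $(3,4)$, and $(4,1)$. Choose the magnitudes so that all four values equal one. Then $w^TJ(\theta)=0$, and direct differentiation gives $\partial^2(w^TP)/\partial\theta_2^2=-2\tan t$.

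Choose $P^*$ so that $u=b\mathbf 1$ with $b>0$, and let all limits be slack. Then $\theta$ is a stable steady state of (6) with equal gains. If it were a local minimizer, the multiplier rule would force $\alpha_i=\mu w_i/b$ with $\mu>0$. But then
$$
\frac{\partial^2f}{\partial\theta_2^2}=\frac{\mu}{b}\sum w_i\Big(\frac{\partial P_i}{\partial\theta_2}\Big)^2-2\mu\tan t,
$$
which is negative for large $b$. This steady state is therefore not even locally optimal for any quadratic costs. □

**Remark 2 (The range of angles).** The restriction to $\Omega$ is necessary for a finite bound. Join two inverters by one line with $\chi<\theta_1-\theta_2<\pi/2$. The left null vector $w=(k_{21},k_{12})$ then has entries of opposite signs, and the state is exponentially stable if $\sum w_iD_i>0$. For $\alpha_i=1/D_i$, slack limits, and small $\omega$, the argument of Lemma 4.2 bounds the limiting cost ratio from below by $(\sum D_i)(\sum D_iw_i^2)/(\sum D_iw_i)^2$. This is unbounded over the stabilizing gains. □

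**Remark 3 (Angles on the torus).** We use real angles, which is no restriction on a tree. The proof of (9) only needs the changes of the line angles to be differences of nodal quantities. On the torus, (9) therefore holds for any two states with the same winding numbers around all cycles. □

## V. Optimality of Droop Control among All Controllers

Theorem 4.1 leaves open whether the loss of efficiency is a defect of droop control or is unavoidable. We now answer this question for classes of networks.

Fix ratios $0\le\rho_-\le\rho_+$ with $\rho_+>0$, an angle $\gamma\in(0,\pi/2)$ with $\rho_+\tan\gamma<1$, and an even number $\ell\ge4$. Let $\mathcal N$ be the class of networks with all ratios in $[\rho_-,\rho_+]$, all line limits equal to $\gamma$, and no path of more than $\ell$ lines. In such a network every feasible state lies in $\Omega$. Define
$$
d(s)=\max_{\rho\in[\rho_-,\rho_+],\ |x|\le\gamma}\big[\operatorname{artanh}(\rho\tan x)-sx\big],\qquad d_0=d(0),\qquad d_*=\min_sd(s)=d(s_*). \tag{13}
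$$
The function $d$ is convex, nonnegative, and coercive. It equals $d_0-s\gamma$ for $s\le0$, and it is smaller than $d_0$ for small $s>0$. Hence $s_*>0$.

### A. Two Decentralized Controllers

Suppose that the inverters measure their unwrapped phases against a common clock. Let inverter $i$ respond to the local price $\lambda_i=\beta e^{-2s_*\theta_i}$. For quadratic costs and inactive generation limits, the closed loop is
$$
D_i\dot\theta_i=P_i^*+u_i-P_i(\theta),\qquad u_i=\frac{\beta}{\alpha_i}e^{-2s_*\theta_i}. \tag{14}
$$
Since $\dot u_i=-2s_*u_i\dot\theta_i$, this is a decentralized integral controller, and its equilibria have zero frequency error. We call it *exponential angle droop*. It is meant for the case in which the inverters supply positive outputs $u_i$.

**Theorem 5.1 (Performance Guarantees).** For every network in $\mathcal N$, every load profile, and quadratic costs, the following hold.

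(i) ***Cost-based droop:*** Every feasible steady state satisfies $f(u)\le\cosh^2(\ell d_0)f^*$.

(ii) ***Exponential angle droop:*** Every feasible steady state satisfies $f(u)\le\cosh^2(\ell d_*)f^*$. Every equilibrium of (14) in $\Omega$ is locally exponentially stable for all $D_i>0$.

For general costs, the factors are $e^{2\ell d_0}$ and $e^{2\ell d_*}$.

*Proof.* For a common nonzero price, (8) is at most $\ell d_0$ at every state that obeys the line limits. The midpoint of two such states also obeys them. Theorem 4.1 therefore gives (i) for either sign of $\omega$.

In (ii), $\frac12\log(\lambda_j/\lambda_i)=s_*\sum_{(k,l)\in\pi}(\theta_k-\theta_l)$ along every path $\pi$ from $i$ to $j$. Each line thus contributes at most $d_*$ to (8), and Theorem 4.1(i) applies.

The linearization of (14) is $-D^{-1}\big(J_{\rm red}+2s_*\operatorname{diag}(u_i)\big)$ with $u>0$. It is Hurwitz by Gershgorin's theorem. ∎

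### B. Lower Bounds

We describe a controller by the measurements with which it can be at rest.

**Definition 3 (Controllers).** A *frequency controller* is a set $\mathcal S$ of readings $(u,\omega)$. A *phasor controller* is a set $\mathcal S$ of readings $(u,\omega,\theta_I)$. The set may depend on the network and the costs, but not on $P^*$. The steady states for a load profile are the triples $(\theta,u,\omega)$ for which $(\theta,u)$ is a dispatch and the reading lies in $\mathcal S$.

We require that the controller can serve light loads. That is, it has a feasible steady state whenever $P^*$ equals $-\varepsilon$ at one bus and zero elsewhere, for all small $\varepsilon>0$.

The definition covers time-invariant controllers driven by these signals, whether static or dynamic, and with arbitrary communication. It includes centralized integral control and distributed averaging. Cost-based droop and (14) serve light loads, by the implicit function theorem at the flat state. Controllers that measure loads or line flows, or that keep probing the network, are not covered.

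**Theorem 5.2 (Limits of Performance).** Put $\Lambda_\flat=\ell d_0$ for frequency controllers and $\Lambda_\flat=(\ell-4)d_*$ for phasor controllers. For either type and every $\eta>0$ there is a tree in $\mathcal N$, with $U_i=[0,1]$ and $C_i(v)=v^2/2$, that has the following property. Every controller of that type has, for some load profile, a feasible steady state with
$$
f(u)/f^*\ge\cosh^2(\Lambda_\flat)-\eta .
$$
The same statement holds for the costs $C_i(v)=v$ with $e^{2\Lambda_\flat}$ in place of $\cosh^2\Lambda_\flat$.

*Proof.* The network is a star with hub $0$ and $N$ identical arms. Each arm has $h=\ell/2$ lines with $a_{ij}=1$ and an inverter at its tip. We construct two load profiles that produce the same readings.

*Step 1: An angle pattern for one arm.* We choose ratios $\rho_e$ and angles $\xi_e\in[-\gamma,\gamma]$, $e=1,\dots,h$, such that
$$
H:=\sum_e\operatorname{artanh}(\rho_e\tan\xi_e)\ge\Lambda_\flat/2,
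$$
and such that $\sum_e\xi_e=0$ in the phasor case. In the frequency case, take $\rho_e=\rho_+$ and $\xi_e=\gamma$.

In the phasor case, zero is a subgradient of $d$ at $s_*$. Thus the maximum defining $d(s_*)$ is attained at two points whose angles satisfy $x_-\le0\le x_+$. Choose $p\in[0,1]$ with $px_++(1-p)x_-=0$. Assign the ratio and angle of the maximizer with angle $x_+$ to $\lfloor ph\rfloor$ lines, and those of the other maximizer to $\lfloor(1-p)h\rfloor$ lines.

At most one line remains. Give it any admissible ratio and the angle that makes the sum zero. This angle is a convex combination of $x_-$ and $x_+$, so it is admissible. The bracket in (13) is odd in $x$, so at $s_*$ it is at least $-d_*$ on this line. Since the angles sum to zero, $H\ge(h-1)d_*-d_*=\Lambda_\flat/2$.

Finally, multiply all $\xi_e$ by a factor slightly below one. This makes the line limits slack and changes $H$ arbitrarily little. We may assume $H>0$, since otherwise the claim is trivial.

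*Step 2: A light load.* Place the demand $\varepsilon$ at the hub, and let $(\theta^\varepsilon,u^\varepsilon,\omega^\varepsilon)$ be a feasible steady state. Lemma 3.1(ii), applied to $0$ and $\theta^\varepsilon$, gives $P(\theta^\varepsilon)=L_K\theta^\varepsilon$, with weights in a fixed compact subset of $(0,\infty)$. The left null vector $\bar w$ of $L_K$ yields $\sum\bar w_ku_k^\varepsilon=\bar w_0\varepsilon$.

Since $u^\varepsilon\ge0$, it follows that $u^\varepsilon\ne0$ and $\|u^\varepsilon\|=O(\varepsilon)$. Hence $L_K\theta^\varepsilon=O(\varepsilon)$, and all angle differences are $O(\varepsilon)$.

*Step 3: A second profile with the same readings.* Fix $N_1<N$. Put $\sigma_k=-1$ for the $N_1$ inverters with the largest outputs $u_k^\varepsilon$, and $\sigma_k=1$ for the others. Define $\hat\theta$ by keeping the hub angle and letting the angle drop by $\sigma_k\xi_e$ across the $e$th line of arm $k$.

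In the phasor case, also adjust the last line of each arm by $O(\varepsilon)$ so that $\hat\theta_k=\theta_k^\varepsilon$ at every tip. This is possible because $\sum_e\xi_e=0$.

Define a new load profile by (4) from the pair $(\hat\theta,u^\varepsilon)$. The readings have not changed, so $(\hat\theta,u^\varepsilon,\omega^\varepsilon)$ is a steady state for this profile. Its line limits are slack, uniformly for small $\varepsilon$. By equality in (2), with the normalization $w_0=1$,
$$
w_k(\hat\theta)=W_k+O(\varepsilon),\qquad W_k=e^{2\sigma_kH}.
$$

*Step 4: The cost.* The vectors $W$ and $u^\varepsilon$ are oppositely ordered. Chebyshev's sum inequality and the Cauchy–Schwarz inequality give
$$
\sum W_ku_k^\varepsilon\le\frac1N\Big(\sum W_k\Big)\Big(\sum u_k^\varepsilon\Big)\le\frac{\|u^\varepsilon\|_2}{\sqrt N}\sum W_k. \tag{15}
$$
Let $\kappa=e^{4H}$ and $\nu=N_1/N$. For quadratic costs, (10) and (15) yield
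$$
\liminf_{\varepsilon\to0}\frac{f(u^\varepsilon)}{f^*}\ge\frac{N\sum W_k^2}{(\sum W_k)^2}=\frac{\nu+(1-\nu)\kappa^2}{(\nu+(1-\nu)\kappa)^2}.
$$
Choose $N$ and $N_1$ so that $\nu$ is close to $\kappa/(1+\kappa)$. The right side is then close to $(1+\kappa)^2/(4\kappa)=\cosh^2(2H)$.

For linear costs, take $N_1=N-1$ and apply (11) at the remaining inverter. The first inequality in (15) gives the lower limit $\kappa N/(N-1+\kappa)$, which tends to $e^{4H}$ as $N\to\infty$. ∎

Theorems 5.1 and 5.2 show that $\cosh^2(\ell d_0)$ is exactly the best guarantee available to a frequency controller on $\mathcal N$, and that the design $D_i=\beta/\alpha_i$ of [1] attains it. Communication and knowledge of the network do not improve this guarantee. For phasor controllers, the best guarantee lies between $\cosh^2((\ell-4)d_*)$ and $\cosh^2(\ell d_*)$.

## VI. Numerical Illustration

For a uniform ratio $\rho$, we have
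$$
\operatorname{artanh}(\rho\tan x)=\rho x+\tfrac13\rho(1+\rho^2)x^3+O(x^5).
$$
The best linear approximation of $x^3$ on $[-\gamma,\gamma]$ has error $\gamma^3/4$. Hence
$$
d_0=\rho\gamma+O(\gamma^3),\qquad d_*=\tfrac1{12}\rho(1+\rho^2)\gamma^3+O(\gamma^5).
$$
For quadratic costs and fixed $\ell\ge6$, the best achievable relative excess cost is therefore of order $\gamma^2$ for frequency controllers and of order $\gamma^6$ for phasor controllers.

The table evaluates the guarantees of Theorem 5.1 for $\ell=10$ and $\gamma=1^\circ$. Its entries are rounded values of the formulas for the relative excess cost.

| Ratios | Costs | Cost-based droop | Exponential angle droop |
|---|---|---|---|
| $\rho=1$ | quadratic | $3.1\times10^{-2}$ | $8\times10^{-11}$ |
| $\rho\in[0.8,1.2]$ | quadratic | $4.5\times10^{-2}$ | $1.2\times10^{-3}$ |
| $\rho=1$ | general | $0.42$ | $1.8\times10^{-5}$ |
| $\rho\in[0.8,1.2]$ | general | $0.52$ | $7.2\times10^{-2}$ |

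Without losses, decentralized integral control is economically inferior to droop control because the local integrators settle at different prices [1], [4]. With losses, suitably scaled price differences are what optimality requires, and the ranking of the worst-case guarantees is reversed.

## VII. Conclusions

We extended the optimality theorem for droop control to arbitrary topologies, arbitrary resistance-to-reactance ratios, binding generation limits, and general costs. Exact optimality does not survive this extension. It is replaced by a sharp factor that depends only on the marginal losses along paths, and no frequency controller improves on that factor in the worst case.

Several restrictions remain. Voltage magnitudes are constant, the existence of a feasible steady state is assumed, and stability is proved only locally and for unsaturated inverters. States with different winding numbers are not compared. The extremal instances have dispatchable outputs that are small relative to the line flows, so better factors may hold under assumptions on the load profile. Finally, the bounds for phasor controllers differ by four lines of path length, and we have not analyzed the effect of clock errors on (14).

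## References

[1] F. Dörfler, J. W. Simpson-Porco, and F. Bullo, "Breaking the hierarchy: Distributed control and economic optimality in microgrids," *IEEE Trans. Control Netw. Syst.*, vol. 3, no. 3, 2016. arXiv:1401.1767.

[2] C. Zhao, E. Mallada, and F. Dörfler, "Distributed frequency control for stability and economic dispatch in power networks," in *Proc. American Control Conference*, 2015.

[3] F. Dörfler and S. Grammatico, "Gather-and-broadcast frequency control in power systems," *Automatica*, vol. 80, 2017.

[4] J. Zhang and E. Modiano, "Joint frequency regulation and economic dispatch using limited communication," arXiv:1805.10516.

[5] A. J. Wood and B. F. Wollenberg, *Power Generation, Operation, and Control*, 2nd ed. Wiley, 1996.

[6] L. Kölsch, K. Bhatt, S. Krebs, and S. Hohmann, "Steady-state optimal frequency control for lossy power grids with distributed communication," arXiv:1909.07859.

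[7] X. Chen, K. Terhorst-Kluge, L. Dörschel, and H. Vallery, "Distributed economic dispatch in lossy DC microgrids: A determinant identity and price feedback across weakly communicating areas," arXiv:2612.42762.

[8] J. Lavaei, D. Tse, and B. Zhang, "Geometry of power flows and optimization in distribution networks," *IEEE Trans. Power Syst.*, vol. 29, no. 2, 2014.

[9] R. Delabays, S. Jafarpour, and F. Bullo, "Multistability and anomalies in oscillator models of lossy power grids," *Nature Communications*, vol. 13, 2022.

[10] Y. Ojo, K. Laib, and I. Lestas, "On the synchronization of the Kuramoto-type model of oscillators with lossy couplings," arXiv:2212.09634.

[11] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. Cambridge University Press, 2013.

[12] T. Roughgarden, "The price of anarchy is independent of the network topology," *J. Comput. Syst. Sci.*, vol. 67, no. 2, 2003.

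[13] R. Majumder, A. Ghosh, G. Ledwich, and F. Zare, "Angle droop versus frequency droop in a voltage source converter based autonomous microgrid," in *Proc. IEEE PES General Meeting*, 2009.

[14] A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences*. SIAM, 1994.

[15] V. Anantharam and P. Tsoucas, "A proof of the Markov chain tree theorem," *Statist. Probab. Lett.*, vol. 8, no. 2, 1989.
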